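\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IL}{\mathsf{L}}
\newcommand{\Cc}{\mathsf{C}^{\infty}_{\mathrm{c}}}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\z}{\,\mathrm{d}\mu}
\newcommand{\B}{\mathrm{B}}
\newcommand{\CZ}{\mathrm{CZ}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Calder\'on-Zygmund inequality without charts]{A chart-free proof of the Calder\'on-Zygmund inequality on noncompact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"uneysu and Pigola proved that, for $1<p<\infty$, the inequality
$$
\|\Hess u\|_{p}\leq C(\|u\|_{p}+\|\Delta u\|_{p})
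$$
holds for smooth compactly supported functions on any manifold with bounded Ricci curvature and positive injectivity radius. We give a short proof, which needs only the lower Ricci bound. It applies Bakry's first order estimate to radial derivatives of $u$ and averages over the centre. No harmonic or distance charts are constructed, and no regularity estimate for the metric is used. The same device, applied on the frame bundle, yields the second criterion of G\"uneysu and Pigola for all $p$ and without their volume assumption.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Riemannian $m$-manifold, compact or not, and let $1<p<\infty$. Following G\"uneysu and Pigola \cite{GP}, one says that $M$ satisfies the \emph{Calder\'on-Zygmund inequality} if
\begin{equation}\tag{$\CZ(p)$}
\|\Hess u\|_p\leq C_1\|u\|_p+C_2\|\Delta u\|_p\quad\text{for all $u\in\Cc(M)$.}
\end{equation}
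Their main criterion \cite[Theorem 1.2]{GP} asserts this when $\|\Ric\|_\infty<\infty$ and $r_{\mathrm{inj}}(M)>0$, with constants depending only on these two quantities, $m$ and $p$. The earlier proofs known to us all rest on a regularity theorem for the metric, that is, on charts of uniform size with controlled Christoffel symbols. This suggests the following question:\vspace{2mm}

\emph{Can one prove $\CZ(p)$ without first proving that the metric is regular?}\vspace{2mm}

We show that one can. The following statement contains the above criterion (take $K=\|\Ric\|_\infty$ and $\iota=\min(1,r_{\mathrm{inj}}(M))$):

\begin{Theorem}\label{main}
Let $1<p<\infty$, $K\geq0$ and $0<\iota<\infty$. If $\Ric\geq-K$ and $r_{\mathrm{inj}}(M)\geq\iota$, then for all $u\in\Cc(M)$,
$$
\|\Hess u\|_p\leq C(m,p)\big((K+\iota^{-2})\|u\|_p+\|\Delta u\|_p\big).
$$
\end{Theorem}

Our method also gives the other main criterion, \cite[Theorem 1.3]{GP}, which is stated there for $p\leq2$ and under an additional volume doubling condition:

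\begin{Theorem}\label{second}
Let $1<p<\infty$, and let $M$ be geodesically complete with curvature tensor $\mathrm{R}$. If $\mathrm{R}$ and $\nabla\mathrm{R}$ are bounded, then $\CZ(p)$ holds with constants depending only on $m$, $p$, $\|\mathrm{R}\|_\infty$ and $\|\nabla\mathrm{R}\|_\infty$.
\end{Theorem}

Both statements are known, and our contribution lies in the proofs. The proof of the first criterion in \cite{GP} relies on Anderson's bound for the harmonic radius \cite{An}, which comes from a blow-up and compactness argument. Marini, Meda, Pigola and Veronelli \cite{MMPV} removed the upper Ricci bound, using the harmonic charts of Anderson and Cheeger \cite{AC}. The closest and most direct earlier approach that we know is due to Honda and Zhang \cite[Theorem 4.16]{HZ}, who treat RCD spaces; see also the appendix of \cite{Po}. They start from a Laplacian bound and Bochner's formula for distance functions. They then prove H\"older continuity of angles, construct bi-Lipschitz distance charts, apply the $\mathsf{W}^{2,q}$-theory of elliptic operators in these charts, and solve the eikonal equations for the metric, which puts the Christoffel symbols in every $\IL^q$. We keep their starting point and need none of these four steps.

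The second criterion was derived in \cite{GP} from the covariant Riesz transform bounds of \cite{TW}. Today it is known that a lower Ricci bound suffices for $p\leq2$ \cite{CCT}, and that a bound on $\mathrm{R}$ suffices for $p\geq2$ \cite{HW}. Those results, which are stronger than Theorem \ref{second}, use estimates for the Hessian of the heat kernel.

Our model is the Euclidean identity $\Delta(\partial_ju)=\dv((\Delta u)e_j)$, which reduces $\CZ(p)$ to a first order estimate. We replace $e_j$ by the gradient of a radial bump function $h_y$ centred at $y\in M$, and make three observations:
\begin{itemize}
\item[(A)] \emph{It suffices to estimate $\Hess u(\nabla h_y,\nabla h_y)$}, because $\nabla h_y(x)$ runs through all directions as $y$ moves around $x$.\vspace{1mm}
\item[(B)] \emph{This quantity is controlled by $\nabla u$ and the gradient of the scalar function $f=(\nabla u,\nabla h_y)$.} No bound on $\Hess h_y$ is needed here, because the radial curves are geodesics.\vspace{1mm}
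\item[(C)] \emph{In the equation for $f$, a weighted $\IL^2$-bound on $\Hess h_y$ is enough for every $p$.} One pairs $\Hess h_y$ with $\nabla u$ if $p\leq2$, and with the dual test function if $p>2$.
\end{itemize}

Beyond textbook facts, the only result we quote is Bakry's theorem on the Riesz transform of functions \cite{Ba}. It takes the place of the Euclidean singular integral estimates in the earlier proofs. This first order theorem requires nothing but completeness and a lower Ricci bound, and so holds even on the positively curved manifolds of \cite{MV}, on which $\CZ(p)$ fails.

Section \ref{setting} fixes the notation and puts Bakry's theorem in dual form. Section \ref{local} carries out (A)--(C), and Section \ref{global} deduces the two theorems. The appendix recalls some facts on the frame bundle, which are used only for Theorem \ref{second}.

\section{Setting and notation}\label{setting}

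Manifolds are smooth, without boundary, and of dimension $m\geq2$ (for $m=1$ there is nothing to prove). We write $g=(\bullet,\bullet)$ for the metric, $\Id(\bullet,\bullet)$ for the distance, $\B_r(x)$ for the open balls and $\mu$ for the volume measure. The $\IL^p$-norms over $M$ and over $B\subset M$ are $\|\bullet\|_p$ and $\|\bullet\|_{p,B}$. Throughout, $1<p<\infty$ and $q:=p/(p-1)$. We use $\Delta=\dv\nabla$, whose sign is opposite to that in \cite{GP}. Recall that $r_{\mathrm{inj}}(M)>0$ forces geodesic completeness.

We need two classical formulas for the Laplacian of a directional derivative. For a vector field $X$, let $S_X$ be the sum of the endomorphism $\nabla X$ and its transpose. Then $\nabla(Xu)=[X,\nabla u]+S_X\nabla u$. Since $\dv[X,Y]=\dv\big((\dv Y)X-(\dv X)Y\big)$, this gives
\begin{equation}\label{form1}
\Delta(Xu)=\dv\big((\Delta u)X-(\dv X)\nabla u+S_X\nabla u\big).
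\end{equation}
The other one is the polarized Bochner formula, written as
\begin{equation}\label{form2}
\begin{split}
\Delta(\nabla u,\nabla h)={}&\dv\big((\Delta u)\nabla h+(\Delta h)\nabla u\big)-2\,\Delta u\,\Delta h\\
&+2(\Hess u,\Hess h)+2\Ric(\nabla u,\nabla h).
\end{split}
\end{equation}

\begin{Theorem}[Bakry \cite{Ba}; see \cite{CD} for an analytic proof]\label{bakry}
Let $M$ be geodesically complete with $\Ric\geq-\lambda^2$, where $\lambda>0$. For each $1<s<\infty$ there is a constant $C(s)$, depending only on $s$, such that
$$
\|\nabla(\lambda^2-\Delta)^{-1/2}k\|_s\leq C(s)\|k\|_s\quad\text{for all $k\in\IL^2(M)\cap\IL^s(M)$.}
$$
\end{Theorem}

We use it through a standard duality argument. Call a smooth function $\varphi$ \emph{$\lambda$-admissible} if $\|\nabla\varphi\|_q+\lambda\|\varphi\|_q\leq1$.

\begin{Corollary}\label{dual}
Under the assumptions of Theorem \ref{bakry}, every $f\in\Cc(M)$ satisfies
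\begin{equation}\label{first}
\|\nabla f\|_p\leq C(p)\Big(\lambda\|f\|_p+\sup_{\varphi\ \lambda\text{-admissible}}\Big|\int\varphi\,\Delta f\z\Big|\Big).
\end{equation}
In particular,
\begin{equation}\label{grad}
\|\nabla f\|_p\leq C(p)\big(\lambda\|f\|_p+\lambda^{-1}\|\Delta f\|_p\big).
\end{equation}
\end{Corollary}

\begin{proof}
Put $G:=(\lambda^2-\Delta)^{-1/2}$. The operator $\lambda G$ is an average of heat operators, hence a contraction of $\IL^q$. Let $W$ be a smooth compactly supported vector field. The adjoint of Theorem \ref{bakry} for $s=p$ gives $\|G\dv W\|_q\leq C\|W\|_q$. By the case $s=q$, the function $\varphi:=G^2\dv W$ satisfies $\|\nabla\varphi\|_q+\lambda\|\varphi\|_q\leq C\|W\|_q$. It solves $(\lambda^2-\Delta)\varphi=\dv W$, so it is smooth and
$$
\int(\nabla f,W)\z=\int\varphi\,\Delta f\z-\lambda^2\int\varphi f\z.
$$
Now take the supremum over $\|W\|_q\leq1$.
\end{proof}

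\section{Radial bump functions and local considerations}\label{local}

In this section we assume
\begin{equation}\label{norm}
\Ric\geq-1,\qquad r_{\mathrm{inj}}(M)\geq4.
\end{equation}
Constants $C$ depend only on $m$ and on the Lebesgue exponent involved.

We begin with two known comparison facts and their proofs. Part a) is from \cite{AC}. The argument for part b) is borrowed from the proof of the Berger-Kazdan inequality \cite[Appendices D, E]{Be}; for related volume estimates see \cite{Br}.

\begin{Lemma}\label{comp}
\emph{a)} For $r=\Id(y,\bullet)$ one has $-C\leq\Delta r\leq C/r$ wherever $0<r\leq2$.\\
\emph{b)} In polar coordinates $(t,v)\mapsto\exp_x(tv)$ on $\B_1(x)$, the density of $\mu$ lies between $C^{-1}t^{m-1}$ and $Ct^{m-1}$.
\end{Lemma}

\begin{proof}
The upper bounds are the Laplacian and Bishop comparison theorems, so we prove the lower bounds.

a) Prolong the minimizing geodesic from $y$ to $x$ by one unit, up to a point $z$. It is still minimizing, so $r+\Id(z,\bullet)$, which is smooth near $x$, has a minimum at $x$. Hence $\Delta r(x)\geq-\Delta\Id(z,\bullet)(x)\geq-C$.

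b) Let $\gamma(t)=\exp_x(tv)$. In a parallel orthonormal frame of $\dot\gamma^{\perp}$, let $Y$ be the matrix solution of the Jacobi equation with $Y(-1)=0$, $Y'(-1)=I$. On $[0,1]$ it is invertible, and $Y'Y^{-1}$ represents the Hessian of $\Id(\gamma(-1),\bullet)$. Thus $Y'Y^{-1}$ is symmetric, and $\ell:=\log\det Y$ satisfies $|\ell'|\leq C$ by a). Differentiating twice and using the symmetry, one finds that
$$
J(t):=Y(t)\Big(\int_0^t(Y^{\mathsf T}Y)^{-1}\,\Id\tau\Big)Y(0)^{\mathsf T}
$$
is the solution with $J(0)=0$, $J'(0)=I$. So the density is $\det J(t)$. Since $\log\det$ is concave on positive definite matrices,
\[
\log\frac{\det J(t)}{t^{m-1}}\geq\ell(t)+\ell(0)-\frac2t\int_0^t\ell\,\Id\tau\geq-C.\qedhere
\]
\end{proof}

Fix once and for all an $\eta\in\Cc((-1,1))$ which equals $1$ near $0$, and set
$$
h_y:=\eta(\Id(y,\bullet))\in\Cc(\B_1(y)),\qquad y\in M.
$$
With $r=\Id(y,\bullet)$ we have $|\nabla h_y|=|\eta'(r)|$ and $\Delta h_y=\eta''(r)+\eta'(r)\Delta r$. Therefore Lemma \ref{comp} a) gives
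\begin{equation}\label{bump}
|\nabla h_y|+\big|\nabla|\nabla h_y|\big|+|\Delta h_y|\leq C\,1_{\B_1(y)}\quad\text{a.e.}
\end{equation}

Lemma \ref{comp} b) provides two rules for averaging over $y$. First, for Borel functions $F\geq0$,
\begin{equation}\label{fubini}
\int_M\int_{\B_1(y)}F\z\,\z(y)=\int_MF(x)\mu(\B_1(x))\z(x)\leq C\int_MF\z.
\end{equation}
Second, for every symmetric bilinear form $A$ on $\mathrm{T}_xM$ and $1\leq s<\infty$,
\begin{equation}\label{span}
|A|^s\leq C\int_M\big|A(\nabla h_y(x),\nabla h_y(x))\big|^s\z(y).
\end{equation}
Indeed, $\nabla h_y(x)=-\eta'(t)v$ for $y=\exp_x(tv)\in\B_1(x)$. So the last integral is at least $C^{-1}\int_{|v|=1}|A(v,v)|^s\,\Id v$, which is the $s$-th power of a norm on the finite dimensional space of symmetric forms.

The next lemma is all that we need to know about $\Hess h_y$. Its proof is the integrated Bochner formula for distance functions, as in \cite{Po,HZ}, but with an arbitrary weight in place of a cut-off function. Part b) serves only to dispense with the upper Ricci bound of \cite{GP}.

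\begin{Lemma}\label{weight}
\emph{a)} Let $B=\B_1(y)$, $1<s\leq2$ and $\lambda\geq1$. For every locally Lipschitz $w\geq0$,
$$
\|w\Hess h_y\|_s\leq C\lambda^{-1/2}\big(\|\nabla w\|_{s,B}+\lambda\|w\|_{s,B}\big).
$$
\emph{b)} For every compactly supported Lipschitz $\psi\geq0$,
$$
\int\psi\,|\Ric|\z\leq C\int(|\nabla\psi|+\psi)\z.
$$
\end{Lemma}

\begin{proof}
Write $h=h_y$ and $A:=\Ric+g\geq0$. Formula (\ref{form2}) with $u=h$ reads
$$
|\Hess h|^2+A(\nabla h,\nabla h)=\dv\big(\tfrac12\nabla|\nabla h|^2-(\Delta h)\nabla h\big)+(\Delta h)^2+|\nabla h|^2.
$$
Multiply by a locally Lipschitz $\psi\geq0$ and integrate by parts. By (\ref{bump}),
\begin{equation}\label{boch}
\int\psi\big(|\Hess h|^2+A(\nabla h,\nabla h)\big)\z\leq C\int_B(|\nabla\psi|+\psi)\z,
\end{equation}
where both terms on the left are nonnegative.

a) Use H\"older's inequality for the measure $w^s\z$ on $B$, then (\ref{boch}) with $\psi=w^s$, and then H\"older's inequality again:
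$$
\|w\Hess h\|_s^2\leq\|w\|_{s,B}^{2-s}\int w^s|\Hess h|^2\z\leq C\|w\|_{s,B}\big(\|\nabla w\|_{s,B}+\|w\|_{s,B}\big).
$$
The right hand side is at most $C\lambda^{-1}(\|\nabla w\|_{s,B}+\lambda\|w\|_{s,B})^2$.

b) Integrate (\ref{boch}) over $y$, and use (\ref{span}) with $s=1$ on the left and (\ref{fubini}) on the right. This bounds $\int\psi|A|\z$, and $|\Ric|\leq|A|+\sqrt m$.
\end{proof}

We can now estimate the radial component of $\Hess u$:

\begin{Proposition}\label{radial}
There is a $C=C(m,p)$ such that for all $y\in M$, $\lambda\geq1$ and $u\in\Cc(M)$, with $B=\B_1(y)$,
$$
\|\Hess u(\nabla h_y,\nabla h_y)\|_p\leq C\big(\|\Delta u\|_{p,B}+\lambda\|\nabla u\|_{p,B}+\lambda^{-1/2}\|\Hess u\|_{p,B}\big).
$$
\end{Proposition}

\begin{proof}
Let $E$ denote the bracket on the right. Put $h=h_y$ and $f:=(\nabla u,\nabla h)\in\Cc(B)$. Since
$$
\Hess u(\nabla h,\nabla h)=(\nabla f,\nabla h)-\tfrac12(\nabla u,\nabla|\nabla h|^2),
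$$
by (\ref{bump}) it suffices to prove $\|\nabla f\|_p\leq CE$. We have $\Ric\geq-\lambda^2$ and $\lambda\|f\|_p\leq CE$. So by (\ref{first}) it remains to show that
$$
\Big|\int\varphi\,\Delta f\z\Big|\leq CE\quad\text{for every $\lambda$-admissible $\varphi$.}
$$

\emph{The case $p\leq2$.} Formula (\ref{form1}) with $X=\nabla h$, together with (\ref{bump}) and $\|\nabla\varphi\|_q\leq1$, gives
$$
\Big|\int\varphi\,\Delta f\z\Big|\leq C\big(\|\Delta u\|_{p,B}+\|\nabla u\|_{p,B}\big)+2\big\||\nabla u|\Hess h\big\|_p.
$$
The last term is at most $CE$ by Lemma \ref{weight} a) with $s=p$ and $w=|\nabla u|$, because $|\nabla w|\leq|\Hess u|$.

\emph{The case $p>2$.} In the same way, formula (\ref{form2}) gives
\begin{align*}
\Big|\int\varphi\,\Delta f\z\Big|\leq{}&C\big(\|\Delta u\|_{p,B}+\|\nabla u\|_{p,B}\big)\\
&+2\|\Hess u\|_{p,B}\|\varphi\Hess h\|_q+2\int\psi\,|\Ric|\z,
\end{align*}
where $\psi:=|\varphi|\,|\nabla u|\,|\nabla h|$. Now $q<2$, so Lemma \ref{weight} a) applies with $s=q$ and $w=|\varphi|$, and yields $\|\varphi\Hess h\|_q\leq C\lambda^{-1/2}$. Finally, by Lemma \ref{weight} b) and (\ref{bump}),
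\begin{align*}
\int\psi\,|\Ric|\z&\leq C\int_B\big((|\nabla\varphi|+|\varphi|)|\nabla u|+|\varphi|\,|\Hess u|\big)\z\\
&\leq C\big(\|\nabla u\|_{p,B}+\lambda^{-1}\|\Hess u\|_{p,B}\big)\leq CE.\qedhere
\end{align*}
\end{proof}

\section{Proofs of the global Calder\'on-Zygmund inequalities}\label{global}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first (\ref{norm}). Raise the inequality of Proposition \ref{radial} to the power $p$ and integrate over $y$. Using (\ref{span}) on the left and (\ref{fubini}) on the right, we get
$$
\|\Hess u\|_p\leq C\big(\|\Delta u\|_p+\lambda\|\nabla u\|_p+\lambda^{-1/2}\|\Hess u\|_p\big)
$$
for all $\lambda\geq1$, with $C=C(m,p)\geq1$. The last term is finite, and for $\lambda=4C^2$ it can be absorbed on the left. Estimating $\|\nabla u\|_p$ by (\ref{grad}), we arrive at
$$
\|\Hess u\|_p\leq C(m,p)\big(\|u\|_p+\|\Delta u\|_p\big).
$$
In general, the metric $\kappa g$ with $\kappa:=16(K+\iota^{-2})$ satisfies (\ref{norm}). Passing from $g$ to $\kappa g$ divides $|\Hess u|$ and $\Delta u$ by $\kappa$ and multiplies $\mu$ by a constant, which gives the stated inequality.
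\end{proof}

For Theorem \ref{second} no averaging is needed, since the frame bundle carries global substitutes for the Euclidean coordinate fields.

\begin{proof}[Proof of Theorem \ref{second}]
Here constants may depend on $m$, $p$, $\|\mathrm{R}\|_\infty$ and $\|\nabla\mathrm{R}\|_\infty$. Let $\pi:P\to M$ and $H_1,\dots,H_m$ be as in Appendix \ref{frame}, and put $U:=u\circ\pi\in\Cc(P)$. By Lemma \ref{bundle} a), Corollary \ref{dual} applies on each component of $P$ with a controlled $\lambda$, and the $\nabla H_j$ are bounded. Applying (\ref{first}) to $f=H_jU$, then (\ref{form1}) with $X=H_j$, and finally (\ref{grad}), we obtain
$$
\|\nabla(H_jU)\|_p\leq C\big(\|\nabla U\|_p+\|\Delta U\|_p\big)\leq C\big(\|U\|_p+\|\Delta U\|_p\big).
$$
By Lemma \ref{bundle} b), we have $|\Hess u|\circ\pi\leq\sum_j|\nabla(H_jU)|$ and $\Delta U=(\Delta u)\circ\pi$, and pulling back by $\pi$ multiplies $\IL^p$-norms by a fixed factor. This proves $\CZ(p)$ on $M$.
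\end{proof}

\appendix

\section{The frame bundle}\label{frame}

Let $\pi:P\to M$ be the bundle of orthonormal frames. Let $H_1,\dots,H_m$ be the standard horizontal fields of the Levi-Civita connection, and let $V_\alpha$ be the fundamental vertical fields of a fixed orthonormal basis of $\mathfrak{so}(m)$. We give $P$ the metric in which the $H_i$ and $V_\alpha$ are orthonormal. The following facts are classical.

\begin{Lemma}\label{bundle}
Let $M$ be as in Theorem \ref{second}.\\
\emph{a)} $P$ is geodesically complete. Its curvature and the $\nabla H_i$ are bounded in terms of $m$, $\|\mathrm{R}\|_\infty$ and $\|\nabla\mathrm{R}\|_\infty$.\\
\emph{b)} The map $\pi$ pushes the volume measure of $P$ forward to a constant multiple of $\mu$. For smooth $u$ and $U=u\circ\pi$, one has $H_iH_jU(e)=\Hess u(e_i,e_j)$ at every frame $e$, and $\Delta U=(\Delta u)\circ\pi$.
\end{Lemma}

\begin{proof}
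The map $\pi$ is a proper Riemannian submersion whose fibres are isometric to $\mathrm{O}(m)$. This gives the completeness and the claim on the measure.

By the structure equations \cite[Chapter III]{KN}, the brackets $[V_\alpha,V_\beta]$ and $[V_\alpha,H_i]$ are combinations, with universal constant coefficients, of the $V$'s and of the $H$'s respectively. The bracket $[H_i,H_j]$ is vertical, with coefficients linear in the components of $\mathrm{R}$ in the frame $e$. The derivative of such a component along $H_k$ is a component of $\nabla\mathrm{R}$, and its derivative along $V_\alpha$ is linear in $\mathrm{R}$. By Koszul's formula, the connection coefficients of the frame $(H_i,V_\alpha)$ are therefore bounded together with their first derivatives. This proves a).

We have $H_jU(e)=\Id u(e_j)$, and $e$ moves by parallel transport along the flow of $H_i$. Hence $H_iH_jU(e)=\Hess u(e_i,e_j)$. Finally, $[H_i,Z]\perp Z$ for each member $Z$ of the frame, so $\dv H_i=0$. As $\nabla U=\sum_i(H_iU)H_i$, we get $\Delta U=\sum_iH_iH_iU=(\Delta u)\circ\pi$.
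\end{proof}

\end{document}
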